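\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{constr}[theorem]{Construction}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\thr}{th}

\begin{document}
\title{Positive codegree thresholds for tilings\\ and degenerate spanning hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a $k$-partite $k$-uniform hypergraph on $n$ vertices whose largest vertex class has size $\sigma n$, and whose shadow graph has bounded degeneracy, maximum degree $\Delta$ and bandwidth $o(n/\log\Delta)$. We prove that minimum positive codegree $(\max\{1/2,1-\sigma\}+o(1))n$ forces a spanning copy of $F$ in every $k$-uniform hypergraph without isolated vertices. This condition is asymptotically best possible. In particular, bandwidth $o(n/\log n)$ suffices with no restriction on $\Delta$, which is also best possible. As a special case we determine the positive codegree threshold for perfect tilings by every complete $k$-partite hypergraph, addressing a problem of Mycroft and Z\'arate-Guer\'en. These results come from a degree sequence theorem, which also shows that minimum codegree $n/2+o(n)$ forces every such $F$.
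\end{abstract}

\section{Introduction}

Dirac's theorem~\cite{Dirac} on Hamilton cycles in graphs is one instance of a much wider principle. By the bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST}, minimum degree $n/2+o(n)$ forces every spanning bipartite graph with bounded maximum degree and sublinear bandwidth, and there is a corresponding statement for each chromatic number. For $k$-graphs (that is, $k$-uniform hypergraphs) most Dirac-type results instead treat one spanning structure at a time. Here we give a single degree condition which forces a large class of spanning $k$-graphs, including $k$-graphs with vertices of very high degree.

Call a set of vertices of a $k$-graph $H$ \emph{supported} if it is contained in an edge. The \emph{minimum positive codegree} $\delta^+(H)$ is the largest $m$ such that every supported $(k-1)$-set lies in at least $m$ edges. The usual \emph{minimum codegree} $\delta(H)$ makes this demand of all $(k-1)$-sets, so a bound on $\delta^+(H)$ is the weaker hypothesis. Mycroft and Z\'arate-Guer\'en~\cite{MZ} found the asymptotic positive codegree threshold for Hamilton $\ell$-cycles. They proposed finding the thresholds for other spanning structures, and for perfect tilings in particular, and predicted that these would be dual to the corresponding codegree thresholds.

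The \emph{shadow graph} of a $k$-graph $F$ is the graph on $V(F)$ in which two vertices are adjacent if some edge of $F$ contains both. We say that $F$ is \emph{$t$-partite} if its shadow graph has a proper $t$-colouring, whose colour classes are the \emph{vertex classes} of $F$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. It has \emph{bandwidth} at most $b$ if its vertices can be ordered so that the ends of each edge are at most $b$ places apart. We call a $k$-graph on $n$ vertices \emph{$(d,\beta)$-narrow} if its shadow graph is $d$-degenerate and has bandwidth at most $\beta n/\log\Delta$, where $\Delta$ is the larger of $2$ and the maximum degree of the shadow graph. Our main result is the following.

\begin{theorem}\label{main}
For all $k\ge3$, $d\ge1$ and $\alpha>0$ there exist $\beta>0$ and $n_0$ with the following property. Let $F$ be a $(d,\beta)$-narrow $k$-partite $k$-graph on $n\ge n_0$ vertices which has a vertex class of size at least $\sigma n$. If $H$ is a $k$-graph on $n$ vertices with no isolated vertices and
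\[
\delta^+(H)\ge \max\left\{\tfrac12,\,1-\sigma\right\}n+\alpha n,
\]
then $H$ contains a copy of $F$.
\end{theorem}

Thus bandwidth $\beta n/\log n$ is enough whatever the degrees in $F$ may be. Both this order of magnitude and the condition on $\delta^+(H)$ are best possible (see Section~\ref{sec:opt}).

A \emph{perfect $K$-tiling} is a spanning collection of vertex-disjoint copies of a $k$-graph $K$. Let $\thr^+(K)$ be the infimum of those $\delta$ such that, for all large $n$ divisible by $|V(K)|$, every $k$-graph $H$ on $n$ vertices with $\delta^+(H)\ge\delta n$ and no isolated vertices has a perfect $K$-tiling. A \emph{strong independent set} is a set which meets each edge at most once.

\begin{corollary}\label{tilings}
Let $K$ be a connected $k$-partite $k$-graph with at least one edge, and suppose that some largest strong independent set of $K$ is a vertex class, of size $\sigma|V(K)|$. Then $\thr^+(K)=\max\{1/2,1-\sigma\}$. In particular, the complete $k$-partite $k$-graph with classes of sizes $a_1\ge\dots\ge a_k\ge1$ has threshold
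\[
\max\left\{\frac12,\ \frac{a_2+\dots+a_k}{a_1+\dots+a_k}\right\}.
\]
\end{corollary}

We derive Theorem~\ref{main} from a statement which covers codegree conditions as well. For a supported set $T$, let $N_H(T)$ be the set of vertices $v\notin T$ for which $T\cup\{v\}$ is supported. For $i\in[k-1]$, let $\delta_i^+(H)$ be the minimum of $|N_H(T)|$ over all supported $i$-sets $T$.

\begin{theorem}\label{sequence}
For all $k\ge3$, $d\ge1$ and $\alpha>0$ there exist $\beta>0$ and $n_0$ with the following property. Let $F$ be a $(d,\beta)$-narrow $k$-partite $k$-graph on $n\ge n_0$ vertices with vertex classes of sizes $\sigma_1n\ge\dots\ge\sigma_kn$. If $H$ is a $k$-graph on $n$ vertices with no isolated vertices and
\begin{equation}\label{degrees}
\delta_i^+(H)\ge\max\left\{\tfrac12,\ \sigma_{i+1}+\dots+\sigma_k\right\}n+\alpha n\qquad\text{for each } i\in[k-1],
\end{equation}
then $H$ contains a copy of $F$. In particular, the condition $\delta(H)\ge n/2+\alpha n$ is sufficient for every such $F$.
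\end{theorem}

The bandwidth assumption can be exchanged for the existence of small separators.

\begin{theorem}\label{separators}
For each $k\ge3$ there exists $c>0$ such that, for every fixed $\gamma\in(0,1)$, Theorems~\ref{main} and~\ref{sequence} remain true (with $n_0$ depending also on $\gamma$) if narrowness is replaced by the following assumption. The shadow graph of $F$ is $d$-degenerate, has maximum degree at most $n^{c\gamma}$, and can be broken into components of order at most $n^{1-\gamma}$ by deleting at most $n^{1-\gamma}$ vertices.
\end{theorem}

Graphs with a fixed excluded minor have bounded degeneracy, and repeated use of the separator theorem of~\cite{AST} breaks them into components of order at most $\sqrt n$ by deleting $O(n^{3/4})$ vertices. So Theorem~\ref{separators} applies with $\gamma=1/5$ to tight trees and to triangulated surfaces. For example, a large $3$-graph with $\delta^+(H)\ge 2n/3+\alpha n$ and no isolated vertices, or with $\delta(H)\ge n/2+\alpha n$, contains \emph{every} $3$-colourable $n$-vertex triangulation of the sphere with maximum degree at most $n^{c/5}$.

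Finally, we obtain a bound for $k$-graphs which are not $k$-partite. We do not claim that it is sharp.

\begin{corollary}\label{nonpartite}
For all $t>k\ge3$, $d\ge1$ and $\alpha>0$ there exist $\beta>0$ and $n_0$ such that every $k$-graph $H$ on $n\ge n_0$ vertices with no isolated vertices and $\delta^+(H)\ge\bigl(1-\frac12\binom{t-1}{k-1}^{-1}+\alpha\bigr)n$ contains every $(d,\beta)$-narrow $t$-partite $k$-graph on $n$ vertices.
\end{corollary}

\subsection{Connection to previous work}

\subsubsection{Minimum positive codegree conditions}

Positive codegree was introduced by Balogh, Lemons and Palmer~\cite{BLP}. Its effect on spanning structures was first studied by Halfpap and Magnan~\cite{HM}, who treated perfect matchings, Berge cycles and $3$-uniform loose cycles, and by Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia~\cite{ILMPS}, who treated spheres. The result closest to Theorem~\ref{main} is the following.

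\begin{theorem}[\cite{MZ}]\label{MZthm}
Fix $k\ge3$, $\ell\in[k-1]$ and $\alpha>0$, and put $s=\lfloor k/(k-\ell)\rfloor(k-\ell)$. For large $n$ divisible by $k-\ell$, every $k$-graph $H$ on $n$ vertices with no isolated vertices and $\delta^+(H)\ge(1-1/s+\alpha)n$ has a Hamilton $\ell$-cycle.
\end{theorem}

Letzter and Ranganathan~\cite{LR} made this essentially exact. When $(k-1)s$ divides $n$, Theorem~\ref{MZthm} is a special case of Theorem~\ref{main}: take every $s$th vertex of the cycle as one class, and distribute the other vertices cyclically among $k-1$ further classes.

The codegree counterpart of Corollary~\ref{tilings} is due to Mycroft~\cite{Mycroft}, and Lang~\cite{Lang} gave a general reduction of tiling problems to space, divisibility and covering conditions. Degree sequences of the kind in~\eqref{degrees} were used for perfect matchings by Keevash and Mycroft~\cite{KM}.

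\subsubsection{Bandwidth theorems and unbounded degrees}

For graphs, B\"ottcher, Taraz and W\"urfl~\cite{BTW} extended the bandwidth theorem to arrangeable graphs with maximum degree at most $\sqrt n/\log n$. Lee~\cite{LeeBand} proved an almost-spanning version for degenerate graphs of small bandwidth. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSStrees} embedded spanning trees with maximum degree up to a small multiple of $n/\log n$.

For $k$-graphs, minimum codegree $n/2+o(n)$ forces a tight Hamilton cycle, as shown by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. It also forces every spanning tight tree of bounded degree, as shown by Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS}. The work closest to Theorem~\ref{sequence} is the hypergraph bandwidth theorem of Lang and Sanhueza-Matamala~\cite{LSM}, which embeds spanning blow-ups of cycles with clusters of size at most $(\log\log n)^{c}$. It applies under many degree conditions that we do not consider, and needs no assumption on degeneracy. For degenerate $k$-partite $k$-graphs under a codegree condition, Theorem~\ref{sequence} raises the permitted bandwidth from a power of $\log\log n$ to $\beta n/\log n$ or more. The results on spanning surfaces in~\cite{ALLR,GHMN,ILMPS} find some triangulation of a given surface, whereas in Theorem~\ref{separators} the triangulation is prescribed.

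\subsection{Discussion}

Theorem~\ref{sequence} gives a precise form of the duality anticipated in~\cite{MZ}. The quantity $\delta_i^+(H)$ has to accommodate the $k-i$ smallest classes of $F$. A positive codegree condition gives the same lower bound for every $i$, so the critical case is $i=1$ and the \emph{largest} class of $F$ matters. A codegree condition makes every case but $i=k-1$ trivial, so the space obstruction comes from the \emph{smallest} class, as in~\cite{Mycroft}.

Our proof builds on several earlier ideas. We use the many-sided form of dependent random choice which originates in work of Kostochka and Sudakov~\cite{KS} and Fox and Sudakov~\cite{FS}; see~\cite{CFS} for its use in hypergraphs. We analyse a random greedy embedding through moments of the reciprocal sizes of candidate sets. This idea is from Lee's proof of the Burr--Erd\H{o}s conjecture~\cite{Lee}, and was carried over to hypergraphs with degenerate shadow graphs by Fox, Sankar, Simkin and Zhou~\cite{FSSZ}. Those arguments need a host which is many times larger than $F$. Our task is to use every vertex. To this end we choose the random structure afresh for each small piece of $F$, while keeping all pieces attached to a common centre, and we build an absorber which tolerates high degrees. The pieces are distributed by a weighted fractional matching in the spirit of~\cite{MZ}. The last vertices are inserted by exchanging buffer vertices, an idea familiar from~\cite{BMPP,KSSblow}.

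We do not determine $\thr^+(K)$ for all $K$. If $K$ is connected and $k$-partite but no largest strong independent set is a vertex class, then Theorem~\ref{main} and Construction~\ref{space} give bounds which may differ. We also leave open whether the factor $\log\Delta$ can be removed from the definition of narrowness when $\Delta=o(n/\log n)$.

\subsection{Notation and preliminaries}

Logarithms have base $2$. In a hierarchy such as $x\ll y$, each constant is chosen sufficiently small in terms of those to its right. For a graph $\Gamma$ we write $\Delta$ for the larger of $2$ and its maximum degree. We write $N(x)$ for the neighbourhood of $x$ in $\Gamma$, and $N^r[X]$ for the set of vertices at distance at most $r$ from $X$. Note that $|N^r[X]|\le\Delta^{r+1}|X|$. An \emph{ordered edge} of $H$ is a $k$-tuple whose entries form an edge.

We use Chernoff's inequality~\cite[Corollary 2.3]{JLR}: a binomial variable $X$ satisfies $\mathbb P(|X-\E X|\ge\eps\E X)\le2\exp(-\eps^2\E X/3)$ for $0<\eps\le1$. By coupling, the lower tail bound also applies to a sequence of trials each of which succeeds with at least a given probability conditional on the past.

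\begin{proposition}\label{basic}
Let $H$ be a $k$-graph on $n$ vertices with no isolated vertices.
\begin{enumerate}[label=(\alph*),noitemsep]
\item We have $\delta_i^+(H)\ge\delta^+(H)$ for each $i\in[k-1]$.
\item If \eqref{degrees} holds, then $|N_H(T)\cap N_H(T')|\ge2\alpha n$ for all supported sets $T,T'$ of size at most $k-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
A supported $i$-set $T$ lies in a supported $(k-1)$-set $T^*$, and $N_H(T^*)\subseteq N_H(T)$. This gives~(a). In (b) both neighbourhoods have size at least $n/2+\alpha n$, since $N_H(\emptyset)=V(H)$.
\end{proof}

A \emph{transversal} of sequences $B_1,\dots,B_j$ is a $j$-tuple formed by taking one entry from each.

\begin{proposition}\label{box}
If $\cG$ contains a proportion $\gamma$ of $X_1\times\dots\times X_j$, and $B_i\in X_i^D$ are chosen independently and uniformly, then with probability at least $\gamma^{D^j}$ all transversals of $B_1,\dots,B_j$ lie in $\cG$.
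\end{proposition}

\begin{proof}
Replace the coordinates by $D$-tuples one at a time. By Jensen's inequality, after each replacement the density is at least the $D$th power of the previous density.
\end{proof}

\subsection{Optimality of Theorems~\ref{main} and~\ref{sequence}}\label{sec:opt}

The following space obstruction is standard; compare~\cite{HM,KM,MZ}.

\begin{constr}\label{space}
Given $i\in[k-1]$ and a set $A\subseteq[n]$ with $|A|\le n-k$, let $H_{A,i}$ be the $k$-graph on $[n]$ whose edges are the $k$-sets with at most $i$ vertices in $A$.
\end{constr}

This $k$-graph has no isolated vertices. It has $\delta_j^+=n-j$ for $j<i$, and $\delta_j^+\ge n-|A|-k$ for $j\ge i$. Let $F$ be a disjoint union of copies of a complete $k$-partite $k$-graph with class proportions $\sigma_1\ge\dots\ge\sigma_k$. A set which meets each edge of $F$ at most $i$ times meets at most $i$ classes of each copy. So $H_{A,i}$ does not contain $F$ if $|A|>(\sigma_1+\dots+\sigma_i)n$. This accounts for the second term of the maximum in~\eqref{degrees} and, with $i=1$, in Theorem~\ref{main}.

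For the first term, two disjoint complete $k$-graphs of orders $n/2\pm O(1)$ have no perfect $K$-tiling if $K$ is connected and $|V(K)|$ divides neither order. Under a codegree condition $1/2$ is already needed for perfect matchings, as is shown by the $k$-sets which meet a fixed odd set of about $n/2$ vertices in an even number of vertices.

For the bandwidth we adapt an example from~\cite{KSStrees}. Fix $p\in(0,1)$ and a small $c=c(p)>0$. Let $F$ have $\lfloor c\log n\rfloor$ components of nearly equal order, each consisting of all $k$-sets in the component which contain a fixed $(k-1)$-set, its spine. Then $F$ is $k$-partite, and its shadow graph is $(k-1)$-degenerate with bandwidth $O(n/\log n)$. Let $H$ be a random $k$-graph with edge probability $p$, so that $\delta(H)=pn-o(n)$ with high probability. Once the spines are placed, every other vertex independently forms an edge with none of them with probability at least $(1-p)^{c\log n}\ge n^{-1/2}$. So $H$ contains $F$ with probability at most $n^{kc\log n}e^{-\sqrt n/2}=o(1)$.

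\section{Proof of Theorem~\ref{main}}

The argument has two components. The first cuts the shadow graph into small pieces, and the second embeds any graph which can be cut in this way. Call a graph $\Gamma$ on $n$ vertices \emph{$(d,r,\beta)$-splittable} if it is $d$-degenerate and there are sets $S\subseteq S'\subseteq V(\Gamma)$ such that
\begin{enumerate}[label=(S\arabic*),noitemsep]
\item every vertex outside $S$ has at most $d$ neighbours in $S$,
\item $|N^r[S']|\le\beta n$, and
\item each component of $\Gamma-S$ has order at most $\beta n$, and each component of $\Gamma-S'$ has order at most $\beta n/\log\Delta$.
\end{enumerate}

\begin{lemma}\label{splitting}
Suppose that $1/n\ll\beta'\ll\beta,\gamma,1/r,1/d$. A $d$-degenerate graph $\Gamma$ on $n$ vertices is $(4d,r,\beta)$-splittable in each of the following cases.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\Gamma$ has bandwidth at most $\beta'n/\log\Delta$.
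\item $\Delta\le n^{\gamma/(2r+2)}$, and deleting some set $S_0$ of at most $n^{1-\gamma}$ vertices leaves components of order at most $n^{1-\gamma}$.
\end{enumerate}
\end{lemma}

Small separators are easy to find in both cases. What needs care is to enlarge them so that (S1) holds without losing (S2).

\begin{proof}
(a) Let $b=\lfloor\beta'n/\log\Delta\rfloor$, and fix an order witnessing the bandwidth. Let $S_0$ be a union of at most $2/\beta$ intervals of length $b$ such that each gap has at most $\beta n$ vertices. Let $S_1$ be a union of at most $(2\log\Delta)/\beta$ such intervals with gaps of at most $\beta n/\log\Delta$ vertices. No edge joins two different gaps of $S_0$, or of $S_1$.

Put $U_0=V(\Gamma)$, and let $U_{i+1}$ be the set of vertices with degree greater than $4d$ in $\Gamma[U_i]$. Degeneracy gives $|U_{i+1}|\le|U_i|/2$. The \emph{level} of $x$ is the largest $i$ with $x\in U_i$. Let $S$ be the set of vertices which can be reached from $S_0$ along a path (possibly trivial) whose levels strictly increase, and put $S'=S\cup S_1$. Then (S3) holds. If $x\notin S$, then every neighbour of $x$ in $S$ has level at least that of $x$, so there are at most $4d$ of them. This gives (S1).

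With $j=\lceil(r+1)\log\Delta+\log(2/\beta)\rceil$ we have $S\subseteq N^j[S_0]\cup U_j$, and so
\[
|N^r[S']|\le\frac2\beta(2j+2r+1)b+\frac{2\log\Delta}{\beta}(2r+1)b+2^{-j}n\Delta^{r+1}\le\beta n.
\]

(b) Starting from $S_0$, add vertices one at a time for as long as some vertex outside the current set has more than $2d$ neighbours in it. At most $|S_0|$ vertices are added, as otherwise some $2|S_0|$ vertices would span more than $2d|S_0|$ edges. Take $S=S'$ to be the final set. Then $|N^r[S']|\le2n^{1-\gamma}\Delta^{r+1}\le\beta n$, and (S1) and (S3) are clear.
\end{proof}

The second component is our embedding lemma. Its proof occupies Section~\ref{sec:embed}.

\begin{lemma}\label{embedding}
For each $k\ge3$ there exists $r$ such that the following holds whenever $1/n\ll\beta\ll\alpha,1/d,1/k$. Let $\Gamma$ be a $(d,r,\beta)$-splittable graph on $n$ vertices with a proper $k$-colouring whose classes have sizes $\sigma_1n\ge\dots\ge\sigma_kn$. Let $H$ be a $k$-graph on $n$ vertices which has no isolated vertices and satisfies~\eqref{degrees}. Then some bijection $V(\Gamma)\to V(H)$ maps every clique of $\Gamma$ to a supported set.
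\end{lemma}

\begin{proof}[Proof of Theorems~\ref{main}, \ref{sequence} and~\ref{separators}]
Apply Lemmas~\ref{splitting} and~\ref{embedding} to the shadow graph of $F$, taking $c=1/(2r+2)$ for Theorem~\ref{separators}. Each edge of $F$ is a clique of size $k$, so it is mapped to an edge of $H$. Hence~\eqref{degrees} is sufficient in both settings.

Under the hypotheses of Theorem~\ref{main} we have $\sigma_{i+1}+\dots+\sigma_k\le1-\sigma$ for each $i\in[k-1]$, so~\eqref{degrees} follows from Proposition~\ref{basic}(a). If instead $\delta(H)\ge n/2+\alpha n$, then we may assume that $\alpha<1/(2k)$. We have $\delta_i^+(H)=n-i$ for $i\le k-2$, and $\sigma_1\ge1/k\ge\sigma_k$, so again~\eqref{degrees} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tilings}]
A disjoint union of copies of $K$ has bounded degree and bandwidth, so Theorem~\ref{main} gives the upper bound. For the lower bound use two disjoint complete $k$-graphs, and $H_{A,1}$ with $|A|=\sigma n+1$. Every strong independent set of a complete $k$-partite $k$-graph lies in one class, which gives the last statement.
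\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonpartite}]
Call a set \emph{full} if all its subsets of size at most $k$ are supported in $H$, and let $H'$ be the $t$-graph of full $t$-sets. Put $b=\binom{t-1}{k-1}\ge t-1$. If $T$ is a full $i$-set with $1\le i<t$, then all but at most $\max\{1,\binom{i}{k-1}\}(n-\delta^+(H))$ vertices extend $T$ to a full $(i+1)$-set. This maximum is at most $ib/(t-1)$. So every full set of size at most $t$ is supported in $H'$, and
\[
\delta_i^+(H')\ge\Bigl(1-\frac{i}{2(t-1)}+\alpha\Bigr)n\ge\max\Bigl\{\frac12,1-\frac it\Bigr\}n+\alpha n.
\]
Now apply Lemmas~\ref{splitting} and~\ref{embedding} to $H'$, with $t$ in place of $k$.
\end{proof}

\section{Embedding splittable graphs}\label{sec:embed}

It remains to prove Lemma~\ref{embedding}. In outline, we embed $S$ in a small part of $H$ which we call the hub. The components of $\Gamma-S$ are collected into bunches. Each bunch leaves the hub along a short connecting pattern and arrives at a dense $k$-tuple of sets, its gate, where nearly all of its vertices are placed. The first few bunches form an absorber. For the others, the gates are chosen among the vertices which are still unused, so that almost all of $H$ is filled.

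\subsection{Connections and weighted tilings}

We begin with a connecting lemma in which the shape of the connection does not depend on $H$.

\begin{lemma}\label{connecting}
For each $k$ there is a finite sequence of $k$-tuples of symbols with the following properties. Each symbol occurs in only one coordinate, consecutive tuples differ in at most one coordinate, and the first and last tuples have no symbol in common. Moreover, let $H$ be a $k$-graph and let $R\subseteq V(H)$ be non-empty and satisfy
\begin{equation}\label{reservoir}
|N_H(T)\cap N_H(T')\cap R|\ge\alpha|R|\quad\text{for all supported $T,T'$ of size at most $k-1$.}
\end{equation}
If any ordered edges are assigned to the first and last tuples, then the remaining $s$ symbols can be assigned vertices of $R$ in at least $(\alpha|R|)^s$ ways so that every tuple becomes an ordered edge.
\end{lemma}

\begin{proof}
We construct such a sequence between any two tuples $e$ and $f$ of symbols, by induction on the number $j$ of coordinates in which they differ. The case $j=k$ gives the lemma. For $j\le1$ take the sequence $e,f$. Otherwise, suppose that they differ in coordinates $1,\dots,j$, and write $T$ for their common part. With new symbols $z,e'_i,f'_i$, put
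\[
e'=(e_1,z,e'_3,\dots,e'_j,T)\qquad\text{and}\qquad f'=(f_1,z,f'_3,\dots,f'_j,T).
\]
Given edges for $e$ and $f$, apply~\eqref{reservoir} to the images of $T\cup\{e_1\}$ and $T\cup\{f_1\}$ to get $\alpha|R|$ choices for $z$. Then complete $e'$ and $f'$ to edges, with at least $\alpha|R|$ choices for each symbol. Each of the pairs $(e,e')$, $(e',f')$ and $(f',f)$ differs in $j-1$ coordinates. Join these pairs by induction, using disjoint sets of new symbols, and concatenate.
\end{proof}

The gates will be selected using the weak hypergraph regularity lemma (see~\cite{Chung}). The density of disjoint sets $V_1,\dots,V_k$ is the proportion of tuples in $V_1\times\dots\times V_k$ which are ordered edges. The sets form an \emph{$\eps$-regular} tuple if passing to subsets of sizes at least $\eps|V_i|$ changes the density by at most $\eps$.

\begin{theorem}\label{regularity}
For all $k$ and $\eps>0$ there exists $t^*$ such that the vertex set of every sufficiently large $k$-graph has a partition $V_0,V_1,\dots,V_t$, with $1/\eps\le t\le t^*$, in which $V_0$ contains at most an $\eps$-proportion of the vertices, $|V_1|=\dots=|V_t|$, and all but at most $\eps\binom tk$ of the $k$-subsets of $\{V_1,\dots,V_t\}$ are $\eps$-regular.
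\end{theorem}

The next lemma is the only place where the terms $\sigma_{i+1}+\dots+\sigma_k$ in~\eqref{degrees} are used.

\begin{lemma}\label{weights}
Suppose that $1/n\ll1/t^*\ll\eps\ll\eta\ll\rho\ll\alpha,1/k$. Let $H$ be as in Lemma~\ref{embedding}, and let $U\subseteq V(H)$ have $|U|\ge(1-\alpha/4)n$. Then for some $t\le t^*$ there are disjoint sets $V_1,\dots,V_t\subseteq U$ of equal size $m\ge(1-\eps)|U|/t$, a set $\cE\subseteq[t]^k$ and weights $q\colon\cE\to[0,\infty)$ such that
\begin{enumerate}[label=(\alph*),noitemsep]
\item if $e\in\cE$, then any subsets of $V_{e_1},\dots,V_{e_k}$ of size at least $\eps m$ have density at least $\eta/2$,
\item $\sum_{e\in\cE}\sum_{j:e_j=i}\sigma_jq(e)\le1$ for each $i\in[t]$, and
\item $\sum_{e\in\cE}q(e)\ge(1-\rho/10)t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{regularity} to $H[U]$. Let $\cE$ consist of the ordered tuples of distinct indices whose clusters are $\eps$-regular with density at least $\eta$. Then (a) holds, and all but at most $(k\eps+k^2/t+\eps+\eta)n^k\le2\eta n^k$ ordered edges of $H[U]$ lie in $V_{e_1}\times\dots\times V_{e_k}$ for some $e\in\cE$.

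By linear programming duality, it suffices to show that $\sum_iy_i\ge(1-\rho/10)t$ whenever $y_1,\dots,y_t\ge0$ satisfy $\sum_j\sigma_jy_{e_j}\ge1$ for all $e\in\cE$. Assume that $y_1\le\dots\le y_t$. For $x\in(0,1]$ put $y(x)=y_{\lceil xt\rceil}$, and let $U(x)$ be the union of the first $\lceil xt\rceil$ clusters, so that $|U(x)|\ge x(1-\alpha/2)n$. Put $s_j=\sigma_1+\dots+\sigma_j$ and $\gamma=\rho/(10k)$.

Choose $v_1\in U(\gamma)$, and then successively $v_{j+1}\in N_H(\{v_1,\dots,v_j\})\cap U(s_j)$ for $j\in[k-1]$. By~\eqref{degrees} there are at least $\alpha n/2$ choices for each $v_{j+1}$. This produces at least $(\gamma/2)(\alpha/2)^{k-1}n^k>2\eta n^k$ ordered edges, so one of them corresponds to a member of $\cE$. Since $y$ is non-decreasing and $\sigma_1-\gamma\ge(1-k\gamma)\sigma_1$, we obtain
\[
1\le\sigma_1y(\gamma)+\sum_{j=2}^k\sigma_jy(s_{j-1})\le\frac1{1-k\gamma}\int_0^1y(x)\,dx=\frac{\sum_iy_i}{(1-\rho/10)t}.\qedhere
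\]
\end{proof}

\subsection{Dependent random choice}

Let the sequence of Lemma~\ref{connecting} run from $(l_1,\dots,l_k)$ to $(g_1,\dots,g_k)$. Take new symbols $h_1,\dots,h_k$. In front of the sequence place three copies of $(h_1,\dots,h_k)$, followed by $(l_1,\dots,l_i,h_{i+1},\dots,h_k)$ for $i=1,\dots,k-1$. At the end, repeat the last tuple once. Call the resulting sequence $e^0,\dots,e^M$, so $e^0=e^1=e^2$ and $e^{M-1}=e^M$. We call the symbols \emph{positions} and write $P$ for the set of them. The $h_j$ are \emph{hub positions} and the $g_j$ are \emph{gate positions}. We prove Lemma~\ref{embedding} with $r=M+3$.

For the rest of the paper fix $\Gamma$ and $H$ as in that lemma, and write $V=V(H)$. Put $a=4kd$ and $D=6a$, and take constants with
\[
\frac1n\ll\beta\ll\frac1{\omega_2}\ll\frac1{\omega_1}\ll\frac1L\ll\frac1{t^*}\ll\eps\ll\eta\ll\rho\ll\xi\ll\theta\ll\alpha,\frac1d,\frac1k,
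\]
where $L$ is an integer. By Proposition~\ref{basic}(b) and Chernoff's inequality, a random choice gives a set $R\subseteq V$ which satisfies~\eqref{reservoir} and has $\rho n/5\le|R|\le\rho n/3$.

Each position $p$ has a \emph{pool} $W_p\subseteq V$. If $p$ is not a gate position then $W_p=R$. The gate pools are non-empty subsets of $V\setminus R$ which will vary during the proof. A \emph{base} is a family $B=(B_p)_{p\in P}$ with $B_p\in W_p^D$. Let $e$ be one of the tuples $e^i$. An assignment of vertices of $H$ to some of the positions of $e$ is \emph{$e$-compatible} if these vertices form an edge together with every transversal of the sequences $B_p$ at the other positions of $e$. The base is \emph{complete} if the empty assignment is $e^i$-compatible for all $i$.

The constraints on embedding a single vertex will be recorded by a \emph{test at $p$}. This consists of
\begin{itemize}[noitemsep]
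\item a list $p_1,\dots,p_j$ of at most $a+2$ positions, each occurring together with $p$ in some $e^i$, and
\item a set of pairs $(J,e)$, where $J\subseteq[j]$ and where $p$ and the $p_i$ with $i\in J$ are distinct positions of $e\in\{e^0,\dots,e^M\}$.
\end{itemize}
The number $\tau$ of tests depends only on $k$ and $d$. Given a base, a test at $p$ and $\bv\in V^j$, the \emph{candidate set} $C(\bv)$ consists of those $u\in W_p$ such that, for each pair $(J,e)$ of the test, assigning $u$ to $p$ and $v_i$ to $p_i$ for $i\in J$ is $e$-compatible. The \emph{ratio} is
\[
f(\bv)=\begin{cases}|W_p|/|C(\bv)|&\text{if all entries of $B_p$ lie in $C(\bv)$,}\\0&\text{otherwise.}\end{cases}
\]
The set $C(\bv)$ does not depend on $B_p$. So if $B_p$ is uniformly random and everything else is fixed, then
\begin{equation}\label{drc}
\E f(\bv)^D\le1.
\end{equation}

Let $\Phi(B)$ be the sum, over all tests whose lists have length at most $a$, of the average of $f(\bv)^D$ over $\bv\in\prod_iW_{p_i}$. For $u,u'\in V$ let $\Phi_{uu'}(B)$ be the analogous sum over all tests at gate positions whose lists end with $g_1,g_1$, where now the last two entries of $\bv$ are fixed to be $u,u'$.

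The next lemma chooses the hub part of the base once and for all.

\begin{lemma}\label{hub}
Put $\delta_0=\frac12\alpha^{k(D+1)^k}$. There is a choice of $B_{h_1},\dots,B_{h_k}$ such that, for any gate pools, the following hold when the other $B_p$ are chosen independently and uniformly.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\E\Phi(B)\le3\tau/\delta_0$, and $\E\Phi_{uu'}(B)\le\tau$ for all $u,u'\in V$.
\item Let $\cG$ be a set of ordered edges forming at least a proportion $\gamma$ of $\prod_jW_{g_j}$. With probability at least $\pi(\gamma):=(\gamma\delta_0\alpha^{|P|})^{D^{|P|}}$, the base is complete and all transversals of $B_{g_1},\dots,B_{g_k}$ lie in $\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $B_{h_j}$ uniformly. Let $\cG_0$ be the set of $(v_1,\dots,v_k)\in R^k$ such that, when each $v_j$ is appended to $B_{h_j}$, all transversals are edges. By~\eqref{reservoir} there are at least $(\alpha|R|)^k$ ordered edges in $R$. So Proposition~\ref{box} gives $\E|\cG_0|\ge2\delta_0|R|^k$, and therefore $|\cG_0|\ge\delta_0|R|^k$ with probability at least $\delta_0$.

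A test at a hub position involves only the positions $h_j$ and $l_j$, all of which have pool $R$. So the contribution of these tests to $\Phi$, averaged over the non-hub part of the base, does not depend on the gate pools. By~\eqref{drc} its expectation is at most $\tau$. Fix a choice for which it is at most $2\tau/\delta_0$ and $|\cG_0|\ge\delta_0|R|^k$. Applying~\eqref{drc} to the remaining tests gives~(a).

For (b), consider the assignments of one vertex of $W_p$ to each non-hub position $p$ under which $(l_1,\dots,l_k)$ is sent into $\cG_0$, $(g_1,\dots,g_k)$ is sent into $\cG$, and all tuples between these two become edges. By Lemma~\ref{connecting} they form at least a proportion $\delta_0\gamma\alpha^{|P|}$ of all assignments. If every transversal of the non-hub part of $B$ is such an assignment, then $B$ is complete, by the definition of $\cG_0$. So (b) follows from Proposition~\ref{box}.
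\end{proof}

All bases from now on have this hub part. Put
\[
\delta_1=\pi(\alpha^k),\qquad\mu_1=\frac{12\tau}{\delta_0\delta_1},\qquad\mu_2=\frac{12\tau}{\delta_0\pi(\eta/2)}\ge\mu_1.
\]
Note that $\delta_1$ and $\mu_1$ depend only on $\alpha,d,k$, while $\mu_2$ depends also on $\eta$.

Let $\mathcal B$ be the set of complete bases $B$ with $\Phi(B)\le\mu_1$ when all gate pools equal $V\setminus R$. Say that $B\in\mathcal B$ \emph{suits} $(u,u')\in V^2$ if $\Phi_{uu'}(B)\le\mu_1$ and each of the assignments $g_1\mapsto u$ and $g_1\mapsto u'$ is $e^M$-compatible. We claim that
\begin{equation}\label{suits}
\text{each pair $(u,u')$ is suited by at least a proportion $\delta_1/2$ of the non-empty set $\mathcal B$.}
\end{equation}
Indeed, let $\cG$ consist of the ordered edges outside $R$ which remain edges when their first entry is replaced by $u$, and also when it is replaced by $u'$. Choosing the first entry last, Proposition~\ref{basic}(b) gives $|\cG|\ge(\alpha n)^k$. The event in Lemma~\ref{hub}(b) has probability at least $\delta_1$. By Lemma~\ref{hub}(a), each of $\Phi(B)$ and $\Phi_{uu'}(B)$ exceeds $\mu_1$ with probability at most $\delta_1/4$. This proves~\eqref{suits}.

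\subsection{Preparing the graph}

Let $\chi$ be the given colouring of $\Gamma$, and let $S\subseteq S'$ satisfy (S1)--(S3). Call a vertex \emph{eligible} if it has colour $1$, has degree at most $a$, and lies outside $N^r[S']$. At most $n/(2k)$ vertices have degree greater than $a$, so at least $n/(3k)$ vertices are eligible.

Distribute the components of $\Gamma-S$ independently and uniformly among $L$ \emph{bunches}. The number of vertices of any fixed set which fall in a given bunch has variance at most $\beta n^2$. So by Chebyshev's inequality we may fix a distribution in which each bunch has $\sigma_jn/L\pm2\beta^{1/3}n$ vertices of each colour $j$, and at least $n/(4kL)$ eligible vertices. Let $Z$ be the union of $\lceil\xi L\rceil$ of the bunches, and call the others \emph{main} bunches. Then $|S\cup Z|\le2\xi n$, and $Z$ contains at least $\xi n/(4k)$ eligible vertices.

We next choose two sets $I_1,I_2\subseteq Z$ of eligible vertices, called \emph{buffers}. The set $I_1$ will absorb almost any vertex of $H$, and the much smaller set $I_2$ will deal with the exceptions. If $\Delta^{\omega_1}>\sqrt n$, let $I_2=\emptyset$. Otherwise, greedily choose $I_2$ to consist of $\lfloor n/\Delta^{\omega_1}\rfloor$ eligible vertices of $Z$ at pairwise distance greater than $2r$. Let $S''$ be the union of $S'$ and the set of vertices at distance exactly $r$ from $I_2$. The set $X=N^r[S']\cup N^{2r}[I_2]$ contains $N^r[S'']$, and
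\begin{equation}\label{shallow}
|X|\le(\beta+2^{2r+1-\omega_1})n.
\end{equation}

We divide the components of $\Gamma-S''$ inside $Z$ into \emph{blocks}. For each $x\in I_2$, the component $N^{r-1}[x]$ is a block by itself. Put $m_1=\lceil\omega_2\log\Delta\rceil$ and $s=\lfloor\xi n/(10km_1)\rfloor$. By (S3) each of the other components has order at most $s$, and together they contain at least $\xi n/(5k)\ge2sm_1$ eligible vertices outside $X$. So we can gather them into $m_1$ blocks, each containing at least $s$ such vertices. Let $I_1$ consist of $s$ of these vertices from each of the $m_1$ blocks. Then $|I_1|\ge\xi n/(11k)$. The buffers are pairwise non-adjacent, and each is at distance at least $r$ from $S''$.

For $x\in V(\Gamma)$, let $i(x)$ be the smaller of $M$ and the distance from $x$ to $S''$. The position $\psi(x)$ of $x$ is the entry of $e^{i(x)}$ in coordinate $\chi(x)$. Every vertex whose position is not a gate position lies in $X$. For a non-empty clique $Q$ of $\Gamma$, define
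\[
E(Q)=\{e^i:\ \psi(Q)\subseteq e^i\text{ and }|i-i(x)|\le1\text{ for all }x\in Q\}.
\]
The vertices of $Q$ have distinct colours, and hence distinct positions. Their values $i(x)$ lie in some $\{i,i+1\}$, and the tuples $e^i,e^{i+1}$ differ in at most one coordinate, so one of them contains $\psi(Q)$. Thus $E(Q)\ne\emptyset$. Also $E(Q)\subseteq E(Q')$ whenever $\emptyset\ne Q'\subseteq Q$. If some $x\in Q$ has $i(x)\le1$ then $E(Q)=\{e^0\}$, and if some $x\in Q$ has $i(x)=M$ then $E(Q)=\{e^M\}$.

We embed $\Gamma$ in stages. Stage $0$ embeds $S$, then the non-buffer vertices of $Z$, and then the buffers. Each later stage embeds one main bunch. Within each of these sets we follow a fixed degeneracy order of $\Gamma$. The \emph{parents} of a vertex are its neighbours which come before it in the resulting order. By (S1), a non-buffer has at most $2d$ parents. So every vertex has at most $a$ parents, and no buffer is a parent.

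\subsection{The embedding process}\label{sec:process}

We now describe a random process which builds an injective map $\phi$. Each block and each main bunch receives a complete base. At the start, the blocks receive independent uniformly random members of $\mathcal B$. A main bunch receives its gate pools and base at the start of its stage, as described below. Every base will satisfy $\Phi(B)\le\mu_2$, and every pool will have size at least $\rho n/(40t^*)$.

The process maintains the following invariant.
\begin{equation}\label{invariant}
\parbox{0.85\textwidth}{For each non-empty clique $Q$ whose vertices are all embedded, and each $e\in E(Q)$, the assignment $\psi(x)\mapsto\phi(x)$ for $x\in Q$ is $e$-compatible.}
\end{equation}
The base here is unambiguous: either $Q$ lies within one block or main bunch, or $Q$ meets $S''$ and only the common hub part matters. Since $E(Q)\neq\emptyset$, the invariant implies that $\phi(Q)$ is supported.

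The \emph{test of $x$} is the test at $p=\psi(x)$ which lists the positions of the parents of $x$. It has one pair $(Q\setminus\{x\},e)$ for each clique $Q$ with last vertex $x$ and each $e\in E(Q)$. When $x$ is reached, let $C_x$ and $f_x$ be the candidate set and ratio of this test at the images of the parents. Any choice of $\phi(x)\in C_x$ preserves~\eqref{invariant}. Moreover, all entries of $B_p$ lie in $C_x$, by~\eqref{invariant} for the cliques $Q\setminus\{x\}$ and by completeness of the base. So $f_x=|W_p|/|C_x|$. The bound on $\Phi$ then gives $f_x\le(\mu_2n^a)^{1/D}\le n^{1/5}$.

\medskip\noindent\emph{Embedding one vertex.}
To stop small candidate sets from being used up, we reserve separate vertices for candidate sets of each size. Divide $V(\Gamma)$ into \emph{groups}: one group of all vertices with pool $R$, and, for each stage, one group of the vertices of that stage at gate positions. Once the pools of a group are known, we fix a labelling of $V$ by non-negative integers for that group, with the following property. Suppose that $C$ is a candidate set for one of these pools (for any test, base and tuple), or an intersection of two such sets, and that $|C|\ge n^{3/4}$. Then
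\begin{equation}\label{labels}
\text{$C$ contains at least $2^{-j-2}|C|$ vertices of label $j$ whenever $2^j\le n^{1/4}$.}
\end{equation}
There are only polynomially many such sets $C$. So by Chernoff's inequality, giving each vertex label $j$ independently with probability $2^{-j-1}$ produces such a labelling.

When $x$ is reached, put $j=\lceil\log f_x\rceil$ and $w_x=8\cdot4^j\le32f_x^2$. By~\eqref{labels}, the set $C_x$ has at least $2|W_p|/w_x$ vertices of label $j$. If more than $|W_p|/w_x$ of them are already used, we declare an \emph{overflow} and stop. Otherwise we choose $\phi(x)$ uniformly among the unused ones. Thus, conditional on the past, each vertex is chosen with probability at most $w_x/|W_p|$. We put $w_x=0$ if the process stops before reaching $x$.

\medskip\noindent\emph{The end of stage $0$.}
A buffer $x$ \emph{accepts} $u\in V$ if for every clique $Q\subseteq N(x)$, including $Q=\emptyset$, the assignment consisting of $g_1\mapsto u$ and $\psi(y)\mapsto\phi(y)$ for $y\in Q$ is $e^M$-compatible. Let $A(x)$ be the set of vertices accepted by $x$. Then $C_x=A(x)\setminus R$. After stage $0$ we look for a set $V^*\subseteq V$ of \emph{exceptional} vertices and a set $I_0\subseteq I_1$ of size $\lfloor\rho n\rfloor$ such that
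\begin{enumerate}[label=(A\arabic*),noitemsep]
\item each $u\in V^*$ is accepted by more than $2|V^*|$ buffers in $I_2$, and
\item for each $u\in V\setminus V^*$ and $z\in I_0$, at least $3\rho n$ buffers $x\in I_1$ satisfy $u\in A(x)$ and $\phi(x)\in A(z)$.
\end{enumerate}
If there are no such sets, we stop. Otherwise we fix them and erase the images of the vertices of $I_0$, so that these images count as unused again.

\medskip\noindent\emph{The later stages.}
Let $U$ be the set of vertices of $V\setminus R$ which are now unused, so $|U|\ge(1-\alpha/4)n$. Suppose that there are $L_1$ main bunches, with $n_1$ vertices in total. Then $|U|\ge n_1+\lfloor\rho n\rfloor-|R|$ and $L_1n/L\le n_1+2kL\beta^{1/3}n$, so $L_1\le(1-\rho/3)|U|L/n$.

Apply Lemma~\ref{weights} to $U$. Allocate the main bunches to members of $\cE$, giving at most $\lfloor(1-\rho/10)q(e)mL/n\rfloor$ bunches to $e$. This is possible, because these numbers sum to at least $(1-\rho/4)|U|L/n-t^k\ge L_1$. If a bunch is allocated to $e$, then its gate pool $W_{g_j}$ is the set of vertices of $V_{e_j}$ which are unused at the start of its stage. Only vertices of colour $j$ have position $g_j$. So by Lemma~\ref{weights}(b), the number of vertices ever used in any one cluster is at most
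\[
(1-\rho/10)m+2kL\beta^{1/3}n\le(1-\rho/20)m.
\]
Hence the gate pools have size at least $\rho m/20\ge\rho n/(40t^*)$, and their density is at least $\eta/2$. By Lemma~\ref{hub} and Markov's inequality there is a complete base with $\Phi(B)\le\mu_2$, which we give to the bunch. This completes the description of the process.

\medskip
The analysis rests on the following estimates. Put $\mu_i'=32^{2a}\mu_i$ for $i=1,2$.

\begin{lemma}\label{moments}\leavevmode
\begin{enumerate}[label=(\alph*),noitemsep]
\item Let $Y\subseteq V(\Gamma)$, and let $G$ be a non-negative function on $\prod_{y\in Y}W_{\psi(y)}$ with average at most a constant $\lambda$. Suppose that $G$ and these pools are determined before any vertex of $Y$ is embedded. Then
\[
\E\Bigl[G(\phi(Y))\prod_{y\in Y}w_y^{-1}\Bigr]\le\lambda,
\]
where the expression in brackets is zero unless all of $Y$ is embedded.
\item We have $\E w_x^a\le\mu_1'$ for each vertex $x$ of stage $0$, and $\E w_x^a\le\mu_2'$ for every $x$.
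\item The probability of an overflow is at most $1/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition on the history just before the first vertex of $Y$ is reached, and fix a tuple $(v_y)_{y\in Y}$. The value $w_y$ is known when $y$ is reached. So conditioning successively, from the last vertex of $Y$ to the first, shows that $\prod_y(\mathbf 1[\phi(y)=v_y]/w_y)$ has expectation at most $\prod_y|W_{\psi(y)}|^{-1}$. Multiply by the value of $G$ at this tuple and sum over all tuples.

(b) We use induction along the embedding order. Let $Y$ be the set of parents of $x$, and let $\mu'$ be the bound claimed for $x$. The ratio function $f$ of the test of $x$ is determined before any vertex of $Y$ is embedded. This is clear in stage $0$. If $i(x)\le1$, then $f$ depends only on the hub part of the base, and all the pools involved are $R$. In the remaining case, $x$ and its parents lie in one main bunch, whose base is chosen at the start of its stage.

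We have $w_x^{2a}\le32^{2a}f_x^D$, and the average of $f^D$ is a term of $\Phi(B)$. So (a) gives $\E[w_x^{2a}\prod_{y\in Y}w_y^{-1}]\le\mu'$. Since $|Y|\le a$, H\"older's inequality and the induction hypothesis give $\E\prod_{y\in Y}w_y\le\mu'$. The Cauchy--Schwarz inequality now yields $\E w_x^a\le\mu'$.

(c) Consider a group of size $b$ whose pools have size at least $W$. These pools are unused when the group begins, and no other group uses them before it ends. So if an overflow occurs at a vertex $x$ of this group, then some number $b'>W/w_x$ of its vertices have the same weight $w_x$. The sum of $w_y^2$ over the group is then at least $b'w_x^2>W^2/b'\ge W^2/b$. By (b) and Markov's inequality this has probability at most $\mu'(b/W)^2$, where $\mu'$ is the bound in (b) for the group. Summing over the group with pool $R$, the gate group of stage $0$, and the at most $L$ other groups, we get the bound
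\[
\mu_2'\Bigl(\frac{|X|}{\rho n/5}\Bigr)^2+\mu_1'\Bigl(\frac{2\xi n}{n/2}\Bigr)^2+L\mu_2'\Bigl(\frac{2n/L}{\rho n/(40t^*)}\Bigr)^2.
\]
This is at most $1/10$, by~\eqref{shallow} and the hierarchy of constants.
\end{proof}

\subsection{Absorption}

We now show that stage $0$ is likely to produce an absorber. Many buffers may share a neighbour, so we cannot treat them independently. Instead we compare buffers from different blocks, which have disjoint neighbourhoods and independently chosen bases.

\begin{lemma}\label{absorbing}
With probability at least $3/4$, either there is an overflow in stage $0$, or there are sets $V^*$ and $I_0$ satisfying (A1) and (A2).
\end{lemma}

\begin{proof}
Put $\kappa_0=(\theta^2/10)^a$ and $\kappa=\kappa_0\delta_1/32$. Both are much larger than $\xi$.

We first record a lower bound on probabilities. Suppose that $y$ is being embedded at a gate position in stage $0$, without overflow. Let $C\subseteq C_y$ be one of the sets covered by~\eqref{labels}, with $|C|\ge\gamma|V\setminus R|$ for some $\gamma\ge\kappa^2/10$. The label $j$ used for $y$ satisfies $2^j\le2/\gamma$, so $C$ has at least $\gamma^2|V\setminus R|/8$ vertices of label $j$. At most $2\xi n$ vertices are used. Hence, conditional on the past,
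\begin{equation}\label{lower}
\mathbb P(\phi(y)\in C)\ge\gamma^2/10.
\end{equation}

\begin{claim}\label{pairs}
There is $c>0$, depending only on $\theta,\alpha,d,k$, with the following property. Let $I$ be $I_1$ or $I_2$, and suppose that $I$ meets $b\ge1$ blocks. With probability at least $9/10$, either there is an overflow in stage $0$, or for all but at most $40(a+4)e^{-cb}n^2$ pairs $(u,u')\in V^2$ there are at least $\kappa|I|$ buffers in $I$ which accept both $u$ and $u'$.
\end{claim}

Call $x\in I$ \emph{heavy} if some neighbour of $x$ has a parent $z$ with $w_z>\theta^{-3}$. By Lemma~\ref{moments}(b) and Markov's inequality, with probability at least $19/20$,
\begin{equation}\label{heavy}
\text{at most $20a^2\mu_1'\theta^{3a}|I|$ buffers in $I$ are heavy.}
\end{equation}

Fix a pair $(u,u')$. Call $x\in I$ \emph{suited} if the base of its block suits $(u,u')$. Let $x$ be suited, and let $y_1,y_2,\dots$ be its at most $a$ neighbours in embedding order. These vertices and their parents lie in the block of $x$ and have gate positions. The \emph{extended test} of $y_i$ is obtained from the test of $y_i$ as follows. Append $g_1,g_1$ to the list, to be evaluated at $u,u'$. Then, for each clique $Q\subseteq N(x)$ with last vertex $y_i$, require that $Q$ be $e^M$-compatible together with $g_1\mapsto u$, and also together with $g_1\mapsto u'$. Let $C'_{x,i}\subseteq C_{y_i}$ and $f'_{x,i}$ be the resulting candidate set and ratio when $y_i$ is reached.

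If $\phi(y_j)\in C'_{x,j}$ for all $j<i$, then the new requirements hold for each clique $Q\setminus\{y_i\}$; for the empty clique this is because $x$ is suited. So in this case $f'_{x,i}>0$. If $\phi(y_i)\in C'_{x,i}$ for all $i$, then $x$ accepts both $u$ and $u'$. Call $x$ \emph{obstructed} if $f'_{x,i}>1/\theta$ for some $i$. Define
\[
\Theta_{x,i}=\mathbf 1[f'_{x,i}>1/\theta]\prod_{z\text{ a parent of }y_i}w_z^{-1}\in[0,1],
\]
taking this to be zero if $y_i$ does not exist or is not reached. Put $\zeta=\mu_1\theta^{D}$.

Partition $I$ into \emph{rows}, each containing one buffer from each of the $b$ blocks. Call a row \emph{good} for $(u,u')$ if
\begin{enumerate}[label=(\roman*),noitemsep]
\item either stage $0$ overflows, or at least $4\kappa b$ suited buffers in the row are obstructed or accept both $u$ and $u'$, and
\item for each $i\in[a]$, the sum of $\Theta_{x,i}$ over the suited buffers $x$ in the row is at most $4\zeta b$.
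\end{enumerate}
Fix a row. By~\eqref{suits} and Chernoff's inequality, it has at least $\delta_1b/4$ suited buffers, except with probability at most $2e^{-\delta_1b/24}$. Condition on such a choice of the bases of the blocks.

The neighbourhoods of the buffers in the row are disjoint. By~\eqref{lower} we may therefore couple the process with independent coins, one for each neighbour $y_i$ of each suited buffer $x$ in the row, with the following properties. Each coin shows heads with probability $\theta^2/10$. Whenever $y_i$ is embedded with $0<f'_{x,i}\le1/\theta$ and its coin shows heads, we have $\phi(y_i)\in C'_{x,i}$. In the absence of an overflow, a suited buffer whose coins all show heads is obstructed or accepts both vertices. The coins of a given buffer all show heads with probability at least $\kappa_0$, independently of the others. So (i) fails with probability at most $2e^{-\kappa_0\delta_1b/48}$.

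For (ii), fix $i$. If $x$ is suited, then $\Phi_{uu'}\le\mu_1$ shows that $f'_{x,i}>1/\theta$ for at most a proportion $\zeta$ of the possible images of the parents of $y_i$. These sets of parents are disjoint for different $x$ in the row. So Lemma~\ref{moments}(a), which also holds conditionally on the bases of the blocks, gives $\E\prod_{x\in I'}\Theta_{x,i}\le\zeta^{|I'|}$ for each set $I'$ of suited buffers in the row. Consequently
\[
\E\,2^{\sum_x\Theta_{x,i}}\le\E\prod_x(1+\Theta_{x,i})\le e^{\zeta b},
\]
and the sum exceeds $4\zeta b$ with probability at most $e^{-\zeta b}$.

Thus, with $c=\min\{\zeta,\kappa_0\delta_1/48\}$, each row fails to be good with probability at most $(a+4)e^{-cb}$. We apply Markov's inequality first to the rows and then to the pairs. With probability at least $19/20$, for all but at most $40(a+4)e^{-cb}n^2$ pairs at least half of the rows are good.

Consider such a pair, and suppose that~\eqref{heavy} holds and stage $0$ has no overflow. By (i), the good rows contain at least $2\kappa|I|$ suited buffers which are obstructed or accept both vertices. An obstructed buffer $x$ which is not heavy has $\Theta_{x,i}\ge\theta^{3a}$ for some $i$. Since $\zeta=\mu_1\theta^{6a}$, it follows from (ii) and~\eqref{heavy} that the good rows contain at most
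\[
(4a\mu_1+20a^2\mu_1')\theta^{3a}|I|\le\kappa|I|
\]
obstructed buffers. Here we used that $\kappa$ is $\theta^{2a}$ times a constant depending only on $\alpha,d,k$. This proves Claim~\ref{pairs}.

\medskip
Apply the claim to $I_1$, and also to $I_2$ if it is non-empty. With probability at least $4/5$, either stage $0$ overflows or both conclusions hold. The sets $A(x)$ are determined once the non-buffers of stage $0$ are embedded. So we condition on a history up to that moment, without overflow, for which both conclusions hold.

Call $(u,u')$ \emph{bad} if fewer than $\kappa|I_1|$ buffers in $I_1$ accept both vertices. As $m_1\ge\omega_2\log\Delta$, there are at most $\frac\kappa4\Delta^{-2\omega_1}n^2$ bad pairs. Let $V^*$ be the set of $u$ for which more than $\kappa n/4$ pairs $(u,u')$ are bad, so $|V^*|\le n\Delta^{-2\omega_1}$. If $\Delta^{\omega_1}>\sqrt n$ then $V^*$ is empty. Otherwise $I_2$ meets $|I_2|\ge\sqrt n-1$ blocks, so the claim for $I_2$ excludes no pairs. Then every vertex is accepted by at least $\kappa|I_2|>2|V^*|$ buffers in $I_2$. In both cases (A1) holds.

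Each of the at least $3n/4$ vertices outside $V^*$ is accepted by at least $\kappa|I_1|$ buffers in $I_1$. So at least $\kappa|I_1|/4$ buffers $z\in I_1$ have $|A(z)|\ge\kappa n/2$. Let $I_0$ consist of $\lfloor\rho n\rfloor$ of them. Fix $u\notin V^*$ and $z\in I_0$. At least $\kappa n/4$ vertices $u'\in A(z)$ are such that $(u,u')$ is not bad, and hence
\[
\sum_{x\in I_1:\,u\in A(x)}|A(x)\cap A(z)|\ge\kappa^2n|I_1|/4.
\]
Therefore at least $\kappa^2|I_1|/8$ buffers $x\in I_1$ accept $u$ and have $|A(x)\cap A(z)|\ge\kappa^2n/8$. For each of them $|C_x\cap C_z|\ge\kappa^2n/10$. So by~\eqref{lower}, unless there is an overflow, each is embedded in $A(z)$ with conditional probability at least $\kappa^4/1000$. By Chernoff's inequality, with probability $1-e^{-\Omega(n)}$ either there is an overflow or at least $\kappa^6|I_1|/16000\ge3\rho n$ of them are embedded in $A(z)$. A union bound over $u$ and $z$ gives (A2).
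\end{proof}

All that is left is to insert the unused vertices of $H$.

\begin{proof}[Proof of Lemma~\ref{embedding}]
By Lemmas~\ref{moments}(c) and~\ref{absorbing}, the process of Section~\ref{sec:process} completes every stage with probability at least $1-1/10-1/4>0$. Fix such an outcome. Then $\phi$ is an injection from $V(\Gamma)\setminus I_0$ to $V$ which maps the cliques of $\Gamma-I_0$ to supported sets, and (A1) and (A2) hold. Exactly $|I_0|$ vertices of $H$ are unused. A clique contains at most one buffer, so the cliques remain supported if we send any number of buffers to vertices which they accept.

First take each unused vertex $u\in V^*$ in turn. By (A1), some buffer $x\in I_2$ accepts $u$, has not yet been moved, and has $\phi(x)\notin V^*$. Move $x$ to $u$. After these moves there are still $|I_0|$ unused vertices, and none of them is exceptional.

Now pair the unused vertices arbitrarily with the members of $I_0$, and take each pair $(u,z)$ in turn. By (A2), some buffer $x\in I_1\setminus I_0$ which has not yet been moved satisfies $u\in A(x)$ and $\phi(x)\in A(z)$. Send $z$ to $\phi(x)$ and move $x$ to $u$. The resulting map is a bijection from $V(\Gamma)$ to $V(H)$ under which every clique of $\Gamma$ is supported.
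\end{proof}

\end{document}
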